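\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\on}{\operatorname}
\newcommand{\ul}{\underline}
\newcommand{\wh}{\widehat}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\kk}{{\mathbf k}}
\newcommand{\f}{{\mathfrak f}}
\renewcommand{\t}{{\mathfrak t}}
\newcommand{\gt}{{\mathfrak{gt}}}
\newcommand{\grt}{{\mathfrak{grt}}}
\newcommand{\GT}{{\mathrm{GT}}}
\newcommand{\GRT}{{\mathrm{GRT}}}

\begin{document}

\title{A short construction of elliptic associators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Enriquez proved that every Drinfeld associator extends to an elliptic associator, that elliptic associators form a torsor under genus one versions of the groups $\GT$ and $\GRT$, and that these groups split over their genus zero counterparts. We give a short proof of this theorem. The braid group of the torus is obtained from that of the annulus by adjoining a rotation $\pi$. Drinfeld's formulas on the annulus are invariant under this rotation, so they extend to the torus by $\pi\mapsto\pi$. One group-theoretic statement then yields both the explicit elliptic associators and the explicit splitting of $\GT_{ell}\to\GT$, in its profinite, pro-$l$ and prounipotent forms.
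\end{abstract}
\maketitle

\section*{Introduction}

Drinfeld's associators (\cite{Dr}) identify the prounipotent completions of the braid groups with explicit graded objects. They exist over $\QQ$ and form a torsor under the Grothendieck-Teichm\"uller group $\GT$ and under its graded version $\GRT$. The Lie algebras of these two groups are therefore isomorphic.

The corresponding theory for the torus is due to Enriquez (\cite{En}), following work of Calaque, Enriquez and Etingof (\cite{CEE}). Its central theorem has three parts:

(a) an explicit formula attaches an elliptic associator to every associator, so that rational elliptic associators exist;

(b) explicit formulas split the projections $\GT_{ell}\to\GT$, in all the usual completions, and $\GRT_{ell}\to\GRT$;

(c) elliptic associators form a torsor under $\GT_{ell}$ and $\GRT_{ell}$; these groups are therefore isomorphic, compatibly with their semidirect product decompositions, and $\gt_{ell}\simeq\wh\grt_{ell}$.

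In \cite{En}, the work lies in three separate verifications. Part (a) is deduced from the computation of \cite{CEE}, Proposition 5.3. The splitting over $\GT$ takes a long calculation with pentagons and hexagons in the braid group. The splitting over $\GRT$ is checked on each relation of a presentation of the Lie algebra $\hat\t_{1,3}$. The aim of this paper is to replace all three by one short argument.

The idea is as follows. Cut the torus into an annulus, and regard the hole of the annulus as an additional strand, labeled $0$. The braid group $B_{1,3}$ of the torus is generated by the annular braids and by a rotation $\pi$, which moves one point across the cut and shifts the labels. The relations involving $\pi$ only say that $\pi^3=1$ and that $\pi$ shifts the annular generators. Now take the parenthesization $((01)2)3$ as base point. Drinfeld's formula for the image of the $i$th generator then has the same shape for each $i$, so it commutes with the shift, and it extends to $B_{1,3}$ with $\pi$ left unchanged. One application of the pentagon moves the base point to $0(1(23))$ and produces the formulas of \cite{En}. The argument is the same for an associator and for an element of $\GT$. The splitting over $\GRT$ then follows from the torsor property.

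The external results which we use are Drinfeld's theory in genus zero, the standard presentations of the braid groups of the torus and of the annulus, and elementary properties of completions. No result on elliptic associators is assumed. The other topics of \cite{En} (the analytic family $e(\tau)$, Zariski closures, Eisenstein series, Galois actions) are not treated here.

The plan is the following. Section \ref{sec:1} contains the definitions and the statement of the theorem. In Section \ref{sec:2}, we prove the group-theoretic statement on which everything rests (Proposition \ref{prop:glue}), and translate the elliptic equations into statements about morphisms. In Section \ref{sec:3}, we apply it to associators and to $\GT$. Section \ref{sec:4} deals with the torsor structure and its consequences.

We end with some comments on related work. The theorem and its formulas belong to \cite{CEE,En}; the formulas for $\GT$ match the Galois action on the Tate curve computed by Nakamura (\cite{Na}). The strand $0$ and the annular braid group already appear in \cite{En}. The rotation $\pi$ comes from Cherednik's presentation of the double affine Hecke algebra of $\on{GL}_n$ (\cite{Ch}). The Lie algebra computation of Lemma \ref{lem:lie} is a trigonometric form of the dynamical Yang-Baxter computation of \cite{CEE}, Section 1. Lemma \ref{lem:formal} is Bezrukavnikov's formality theorem (\cite{Be}) for three strands, and we prove it by the method of \cite{CEE}, Section 2. The deduction of the torsor property from it follows \cite{En}; see \cite{CG} for an operadic interpretation. What we add is the use of $\pi$ to remove the three verifications.

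Two further proofs of (a) should be mentioned. Katz (\cite{Ka}) obtains it from an extension of the LMO functor. Enriquez and Taniguchi (\cite{ET}) construct morphisms of torsors from genus $g$ to genus $g+1$ by gluing two boundary components, and recover the elliptic construction for $g=0$. Their geometric picture is the closest to ours, and their result holds in every genus. It is formulated for modules over the operad of framed braids, in the prounipotent setting and with invertible coupling constant. The present proof needs neither operads nor categories, allows any coupling constant, and covers the profinite case.

\section{Elliptic associators and the groups acting on them}\label{sec:1}

In this section, we recall the definitions of \cite{Dr,En} and state the theorem. Throughout, $\kk$ is a commutative $\QQ$-algebra, a hat denotes degree completion, and $(g,h):=ghg^{-1}h^{-1}$.

\subsection{Lie algebras}

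Let $\f_2$ be the free $\kk$-Lie algebra on $A,B$. For a finite set $S$, the Lie algebra $\t_S$ has generators $t_{ij}=t_{ji}$ ($i\neq j\in S$) and relations $[t_{ij},t_{kl}]=[t_{ij},t_{ik}+t_{jk}]=0$ for distinct indices. We write $\t_n$ when $S=\{1,\ldots,n\}$. For $\Phi\in\exp(\hat\f_2)$, we set $\Phi^{1,2,3}:=\Phi(t_{12},t_{23})$, $\Phi^{1,23,4}:=\Phi(t_{12}+t_{13},t_{24}+t_{34})$, etc., and we abbreviate $\Phi^{1,2,3}$ to $\Phi$.

For $n=2,3$, the Lie algebra $\t_{1,n}$ has generators $x_i,y_i$ ($1\leq i\leq n$) of degree one, and relations
$$
\sum_i x_i=\sum_i y_i=0,\quad [x_i,x_j]=[y_i,y_j]=0,\quad [x_i,y_j]=[x_j,y_i]=:t_{ij},\quad [x_k,t_{ij}]=[y_k,t_{ij}]=0,
$$
for distinct indices. They imply $[x_i,y_i]=-\sum_{j\neq i}t_{ij}$, so the $t_{ij}$ satisfy the relations of $\t_n$. The Lie algebra $\t_{1,2}$ is free on $x_1,y_1$. For $u=u(x_1,y_1)\in\hat\t_{1,2}$, we set $u^{i,jk}:=u(x_i,y_i)\in\hat\t_{1,3}$. The morphism $u\mapsto u^{1,23}$ is injective, since setting $x_3=y_3=0$ splits it.

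We set $G:=\exp(\hat\t_{1,3})\rtimes S_3$, where $S_3$ permutes the indices, and $c:=(23)(12)$. Thus $cvc^{-1}=v^{3,1,2}$, where $v^{i,j,k}$ is the image of $v$ under $1,2,3\mapsto i,j,k$.

\subsection{Braid groups}

Let $B_n\supset P_n$ be the braid group and the pure braid group. Let $B_{1,3}$ be the fundamental group of the space of unordered triples of distinct points of the torus, taken up to translation. It has generators $\sigma_1,\sigma_2,X,Y$ and relations
\begin{equation}\label{birman}
\begin{gathered}
\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2,\qquad (X,\sigma_2)=(Y,\sigma_2)=1,\qquad (Y_1,X_2^{-1})=\sigma_1^2,\\
(X_1,X_2)=(Y_1,Y_2)=1,\qquad X_1X_2X_3=Y_1Y_2Y_3=1,
\end{gathered}
\end{equation}
where $X_1:=X$, $Y_1:=Y$, $X_{i+1}:=\sigma_iX_i\sigma_i$ and $Y_{i+1}:=\sigma_i^{-1}Y_i\sigma_i^{-1}$ (\cite{Bi}, in the notation of \cite{En}). Its pure subgroup is denoted $P_{1,3}$. Forgetting the third point retracts $P_{1,3}$ onto the free group $F_2=\langle X,Y\rangle$. We set $D:=\sigma_1\sigma_2^2\sigma_1$; this element commutes with $\sigma_2$.

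Let $\Lambda$ be one of the rings $\ZZ,\wh\ZZ,\ZZ_l,\kk$. For a free or pure braid group $P$, we denote by $P(\Lambda)$ the group $P$ itself, or its profinite, pro-$l$ or $\kk$-prounipotent completion. The groups $B_n(\Lambda)$ and $B_{1,3}(\Lambda)$ are the extensions of the symmetric group obtained by completing the pure subgroup. Because of the retraction, $F_2(\Lambda)$ injects into $B_{1,3}(\Lambda)$. Morphisms between completed groups are understood to be continuous, and $\kk$-linear on Lie algebras when $\Lambda=\kk$. For $\lambda=2m+1$ with $m\in\Lambda$, we set $\sigma_i^\lambda:=\sigma_i(\sigma_i^2)^m$.

\subsection{Reminders about genus zero}

The set $\ul M(\kk)$ of associators consists of the pairs $(\mu,\Phi)\in\kk\times\exp(\hat\f_2)$ such that $\Phi^{3,2,1}=\Phi^{-1}$ and
\begin{gather}
e^{\mu t_{23}/2}\Phi^{1,2,3}e^{\mu t_{12}/2}\Phi^{3,1,2}e^{\mu t_{13}/2}\Phi^{2,3,1}=e^{\mu(t_{12}+t_{13}+t_{23})/2},\label{hex}\\
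\Phi^{1,2,3}\Phi^{0,12,3}\Phi^{0,1,2}=\Phi^{0,1,23}\Phi^{01,2,3}.\label{pent}
\end{gather}
Here the strands of the pentagon are labeled $0,1,2,3$.

The semigroup $\ul\GT(\Lambda)$ consists of the pairs $(\lambda,f)$, with $\lambda=2m+1\in1+2\Lambda$ and $f\in F_2(\Lambda)$, such that $f(Y,X)=f(X,Y)^{-1}$ and
\begin{gather}
f(w_3,w_1)w_3^mf(w_2,w_3)w_2^mf(w_1,w_2)w_1^m=1\quad\text{if }w_1w_2w_3=1,\label{hexf}\\
f(\sigma_1^2,\sigma_2^2)f(\sigma_0\sigma_1^2\sigma_0,\sigma_2\sigma_1^2\sigma_2)f(\sigma_0^2,\sigma_1^2)=f(\sigma_0^2,\sigma_1\sigma_2^2\sigma_1)f(\sigma_1\sigma_0^2\sigma_1,\sigma_2^2),\label{pentf}
\end{gather}
where $\sigma_0,\sigma_1,\sigma_2$ are the generators of $B_4$.

The group $\GRT(\kk)$ consists of the pairs $(\kappa,g)$ such that $\kappa\in\kk^\times$, $(0,g)\in\ul M(\kk)$ and
\begin{equation}\label{grt}
\on{Ad}(g^{3,2,1})(t_{23})+\on{Ad}(g^{3,1,2})(t_{13})=t_{13}+t_{23}.
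\end{equation}

Abelianizing the pentagons shows that $\Phi$, $f$ and $g$ have trivial abelianization. Hence $f(pz,q)=f(p,qz)=f(p,q)$ whenever $z$ commutes with $p$ and $q$, and similarly $\Phi(p+z,q)=\Phi(p,q)$.

The products and actions are
\begin{align*}
(\lambda,f)(\lambda',f')&=\big(\lambda\lambda',\,f(f'X^{\lambda'}f'^{-1},Y^{\lambda'})f'\big),\\
(\lambda,f)*(\mu,\Phi)&=\big(\lambda\mu,\,f(\Phi e^{\mu A}\Phi^{-1},e^{\mu B})\Phi\big),\\
(\mu,\Phi)*(\kappa,g)&=\big(\kappa\mu,\,\Phi(\kappa gAg^{-1},\kappa B)g\big),\\
(\kappa,g)(\kappa',g')&=\big(\kappa\kappa',\,g(\kappa'g'Ag'^{-1},\kappa'B)g'\big).
\end{align*}
Let $M(\kk)\subset\ul M(\kk)$ and $\GT(\kk)\subset\ul\GT(\kk)$ be defined by the invertibility of $\mu$ and $\lambda$. We use the following results of \cite{Dr}, Sections 4 and 5: \emph{the two actions commute, $M(\QQ)$ is nonempty, and each of the groups $\GT(\kk)$, $\GRT(\kk)$ acts freely and transitively on $M(\kk)$.}

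\subsection{The elliptic objects}

The set $\ul{Ell}(\kk)$ of elliptic associators consists of the $e=(\mu,\Phi,A_+,A_-)$, with $(\mu,\Phi)\in\ul M(\kk)$ and $A_\pm\in\exp(\hat\t_{1,2})$, such that
\begin{gather}
\alpha_\pm^{3,1,2}\alpha_\pm^{2,3,1}\alpha_\pm^{1,2,3}=1,\quad\text{where }\alpha_\pm:=e^{\pm\mu(t_{12}+t_{13})/2}A_\pm^{1,23}\Phi,\label{E1}\\
e^{\mu t_{12}}=\big(\Phi^{-1}A_-^{1,23}\Phi,\ e^{-\mu t_{12}/2}(\Phi^{2,1,3})^{-1}(A_+^{2,13})^{-1}\Phi^{2,1,3}e^{-\mu t_{12}/2}\big).\label{E2}
\end{gather}
The subset $Ell(\kk)$ is defined by $\mu\in\kk^\times$.

The set $\ul\GT_{ell}(\Lambda)$ consists of the $\gamma=(\lambda,f,g_+,g_-)$, with $(\lambda,f)\in\ul\GT(\Lambda)$ and $g_\pm\in F_2(\Lambda)$, such that in $B_{1,3}(\Lambda)$
\begin{equation}\label{T}
\big(\sigma_2^{\pm1}\sigma_1^{\pm1}D^{\pm m}g_\pm f(\sigma_1^2,\sigma_2^2)\big)^3=1,\qquad u^2=(g_-,u^{-1}g_+^{-1}u^{-1}),
\end{equation}
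where $u:=f(\sigma_1^2,\sigma_2^2)\sigma_1^\lambda f(\sigma_1^2,\sigma_2^2)^{-1}$.

The set $\GRT_{ell}(\kk)$ consists of the $\eta=(\kappa,g,u_+,u_-)$, with $(\kappa,g)\in\GRT(\kk)$ and $u_\pm\in\hat\t_{1,2}$, such that
\begin{equation}\label{R}
\begin{gathered}
\on{Ad}(g)^{-1}(u_\pm^{1,23})+\on{Ad}(g^{2,1,3})^{-1}(u_\pm^{2,13})+u_\pm^{3,12}=0,\qquad[\on{Ad}(g)^{-1}(u_\pm^{1,23}),u_\pm^{3,12}]=0,\\
[\on{Ad}(g)^{-1}(u_+^{1,23}),\on{Ad}(g^{2,1,3})^{-1}(u_-^{2,13})]=\kappa t_{12}.
\end{gathered}
\end{equation}
In \cite{En}, this set is written $\GRT_1^{ell}(\kk)\rtimes\kk^\times$; the first factor is the subset $\kappa=1$, and the second consists of the $(\kappa,1,x_1,\kappa y_1)$.

The genus zero components of $\gamma\gamma'$, $\gamma*e$, $e*\eta$ and $\eta\eta'$ are given by the previous formulas. Their last two components are, respectively,
$$
g_\pm(g'_+,g'_-),\qquad g_\pm(A_+,A_-),\qquad A_\pm(u_+,u_-),\qquad u_\pm(u'_+,u'_-).
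$$
We check in Corollary \ref{cor:ops} that these operations preserve the equations. Being substitutions, they then define semigroup structures and two commuting actions. The group of invertible elements of $\ul\GT_{ell}(\kk)$ is denoted $\GT_{ell}(\kk)$.

The Lie algebras of $\GT_{ell}(-)$ and $\GRT_{ell}(-)$ consist of the first order deformations $(\ell,\psi,\delta_+,\delta_-)$ of the unit. They are filtered: for $n\geq1$, the $n$th term is defined by the conditions that $\ell=0$, that $\psi$ has valuation $\geq n/2$, and that $\delta_\pm$ have valuation $\geq n+1$. The first Lie algebra is denoted $\gt_{ell}$. As the linearized equations of the second are homogeneous, it is the completion $\wh\grt_{ell}$ of a graded Lie algebra.

\subsection{The main theorem}

In $\hat\t_{1,n}$, set $\xi_i:=\on{ad}x_i$ and
$$
t_{0i}:=-\frac{\xi_i}{e^{\xi_i}-1}(y_i).
$$
The Lie algebra $\hat\t_{1,2}$ is freely generated by $x_1,t_{01}$. Since $x_2=-x_1$ and $y_2=-y_1$, one has in this Lie algebra
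\begin{equation}\label{two}
e^{\xi_1}(t_{01})=-t_{02},\qquad t_{01}+t_{02}+t_{12}=0.
\end{equation}

\begin{theorem}[\cite{En}]\label{main}
1) For any $(\mu,\Phi)\in\ul M(\kk)$, the quadruple $\sigma(\mu,\Phi):=(\mu,\Phi,A_+,A_-)$, where
$$
A_+:=\Phi^{0,1,2}e^{\mu t_{01}}(\Phi^{0,1,2})^{-1},\qquad A_-:=e^{\mu t_{12}/2}\Phi^{0,2,1}e^{x_1}(\Phi^{0,1,2})^{-1},
$$
belongs to $\ul{Ell}(\kk)$. In particular, $Ell(\QQ)\neq\emptyset$.

2) Let $Z:=(Y,X)$ and $X':=YX^{-1}Y^{-1}$. For any $(\lambda,f)\in\ul\GT(\Lambda)$, the quadruple $\sigma(\lambda,f):=(\lambda,f,g_+,g_-)$, where
$$
g_+:=f(X,Z)X^\lambda f(X,Z)^{-1},\qquad g_-:=Z^mf(X',Z)Yf(X,Z)^{-1},
$$
belongs to $\ul\GT_{ell}(\Lambda)$. This map is a semigroup morphism. For $\Lambda=\kk$, one has $\sigma(\lambda,f)*\sigma(\mu,\Phi)=\sigma((\lambda,f)*(\mu,\Phi))$.

3) $\GRT_{ell}(\kk)$ is a group, and each of the commuting actions of $\GT_{ell}(\kk)$ and $\GRT_{ell}(\kk)$ on $Ell(\kk)$ is free and transitive.

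4) For $(\kappa,g)\in\GRT(\kk)$, let $\vartheta$ be the automorphism of $\hat\t_{1,2}$ given by
$$
e^{x_1}\mapsto g^{0,2,1}e^{x_1}(g^{0,1,2})^{-1},\qquad t_{01}\mapsto\kappa\on{Ad}(g^{0,1,2})(t_{01}).
$$
Then $\sigma(\kappa,g):=(\kappa,g,\vartheta(x_1),\vartheta(y_1))$ defines a group morphism $\GRT(\kk)\to\GRT_{ell}(\kk)$, and $\sigma(\mu,\Phi)*\sigma(\kappa,g)=\sigma((\mu,\Phi)*(\kappa,g))$.

5) Each element of $M(\QQ)$ gives an isomorphism of $\QQ$-group schemes $\GT_{ell}(-)\simeq\GRT_{ell}(-)$, compatible with the semidirect product decompositions provided by 2) and 4). It induces an isomorphism of filtered Lie algebras $\gt_{ell}\simeq\wh\grt_{ell}$.
\end{theorem}

\section{Morphisms defined on $B_{1,3}$}\label{sec:2}

In this section, we present $B_{1,3}$ by means of the rotation $\pi$, and derive a criterion for constructing morphisms on this group. We then show that the elliptic equations express the existence of such morphisms.

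\subsection{The rotation}

\begin{lemma}\label{lem:rot}
Let $s_1,s_2,a,b$ be elements of a group, such that $s_1s_2s_1=s_2s_1s_2$ and $(a,s_2)=1$. Set $a_1:=a$, $a_{i+1}:=s_ia_is_i$ and $\pi:=s_2^{-1}s_1^{-1}b$. The following are equivalent:

(i) $\sigma_i\mapsto s_i$, $X\mapsto a$, $Y\mapsto b$ defines a morphism on $B_{1,3}$;

(ii) $(b,s_2)=1$, \ $(s_2s_1a)^3=(s_2^{-1}s_1^{-1}b)^3=1$, \ $(b,a_2^{-1})=s_1^2$;

(iii) $\pi s_2\pi^{-1}=s_1$, \ $a_3a_2a_1=\pi^3=1$, \ $\pi a_2\pi^{-1}=a_1$.
\end{lemma}

{\em Proof.} The hypotheses give $(s_2s_1a)^2=s_1s_2a_2a_1$, hence $(s_2s_1a)^3=a_3a_2a_1$. They also give $(s_1,a_3)=1$. If $a_3a_2a_1=1$, then $s_1$ commutes with $a_2a_1=(s_1a)^2$, which means that $(a_1,a_2)=1$. So $(s_2s_1a)^3=1$ is equivalent to the pair of relations $(a_1,a_2)=1$, $a_1a_2a_3=1$. The same applies to $s_1^{-1},s_2^{-1},b$ when $(b,s_2)=1$. Thus (i) and (ii) are equivalent.

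Conjugation by $(s_1s_2)^{-1}$ takes $s_2$ to $s_1$, and $s_1as_1^{-1}$ to $a$. So $bs_2b^{-1}=s_2$ is equivalent to $\pi s_2\pi^{-1}=s_1$. The relation $(b,a_2^{-1})=s_1^2$ reads $ba_2b^{-1}=s_1as_1^{-1}$, and is therefore equivalent to $\pi a_2\pi^{-1}=a_1$. \hfill\qed\medskip

In $B_{1,3}$ itself, the element $\pi=\sigma_2^{-1}\sigma_1^{-1}Y$ therefore satisfies $\pi^3=1$, and it acts by conjugation as
\begin{equation}\label{rotB}
\sigma_2\mapsto\sigma_1,\qquad X_3\mapsto X_2\mapsto X_1\mapsto X_3.
\end{equation}
Consequently,
\begin{equation}\label{YX}
YXY^{-1}=\on{Ad}(\sigma_1\sigma_2)(X_3)=DX,\qquad\text{so}\quad (Y,X)=D.
\end{equation}
We also record that $\sigma_1$ commutes with $X_3$ and $Y_3$.

\subsection{From the annulus to the torus}

\begin{proposition}\label{prop:glue}
Let $r_1,r_2,a,\pi,\varphi_0,\ldots,\varphi_4$ be elements of a group. Set $\tau_1:=\varphi_0r_1\varphi_0^{-1}$, $\tau_2:=r_2$ and $a_i:=\pi^{1-i}a\pi^{i-1}$. Assume that:

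(A) $\varphi_0\varphi_2\varphi_4=\varphi_3\varphi_1$;

(B) $(r_1,\varphi_2)=(r_2,\varphi_3)=(a,\varphi_1)=(a,r_2)=1$;

(C) $\pi r_2\pi^{-1}=r_1$, \ $\pi\varphi_1\pi^{-1}=\varphi_4$, \ $a_3a_2a_1=\pi^3=1$;

(D) $\tau_1\tau_2\tau_1=\tau_2\tau_1\tau_2$, \ $(\varphi_4^{-1}r_1\varphi_4)\,a_1\,(\varphi_4^{-1}r_1\varphi_4)=a_2$.

\noindent Then there is a morphism defined on $B_{1,3}$ such that
$$
\sigma_i\mapsto\tau_i,\qquad X\mapsto\varphi_3a\varphi_3^{-1},\qquad Y\mapsto\tau_1\tau_2\varphi_0\cdot\varphi_2\pi\varphi_3^{-1}.
$$
\end{proposition}

{\em Proof.} Let $K$ be the common value in (A), and set $s_i:=K^{-1}\tau_iK$. By (B), $s_1=\varphi_4^{-1}r_1\varphi_4$, $s_2=\varphi_1^{-1}r_2\varphi_1$, and $a$ commutes with $s_2$. By (C), $\pi s_2\pi^{-1}=s_1$. By (D), $s_1a_1s_1=a_2$, and conjugating by $\pi^{-1}$ gives $s_2a_2s_2=a_3$. So condition (iii) of Lemma \ref{lem:rot} holds, and $\sigma_i\mapsto s_i$, $X\mapsto a$, $Y\mapsto s_1s_2\pi$ is a morphism. We conjugate it by $K$, and use
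$$
KaK^{-1}=\varphi_3a\varphi_3^{-1},\qquad K\pi K^{-1}=\varphi_0\varphi_2\varphi_4\,\pi\,\varphi_1^{-1}\varphi_3^{-1}=\varphi_0\varphi_2\pi\varphi_3^{-1}.
$$
This gives the announced formulas. \hfill\qed\medskip

\begin{remark}
In the applications, $K$ is the associativity constraint from $((01)2)3$ to $0(1(23))$. Condition (A) is the pentagon, (B) is naturality, and (D) comes from the hexagon. Condition (C) is the only one which concerns the torus.
\end{remark}

\subsection{The hexagon identity}

To an associator $(\mu,\Phi)$, and to an element $(\lambda,f)$ of $\ul\GT(\Lambda)$, we attach the following elements of $\exp(\hat\t_3)\rtimes S_3$ and of $B_3(\Lambda)$. We use the same letters for their images in $G$ and in $B_{1,3}(\Lambda)$.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
 & (\mu,\Phi) & (\lambda,f)\\ \hline
r_i & e^{\mu t_{i,i+1}/2}\,(i,i+1) & \sigma_i^\lambda\\
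\varphi_0 & \Phi(t_{12},t_{23}) & f(\sigma_1^2,\sigma_2^2)\\
\beta_\pm & c\,e^{\pm\mu(t_{12}+t_{13})/2} & \sigma_2^{\pm1}\sigma_1^{\pm1}D^{\pm m}
\end{array}
$$
As above, $\tau_1:=\varphi_0r_1\varphi_0^{-1}$ and $\tau_2:=r_2$. The next lemma is Drinfeld's pair of hexagon axioms, with their standard consequences.

\begin{lemma}\label{lem:hex}
In both cases, $\tau_2^{\pm1}\tau_1^{\pm1}=\varphi_0\beta_\pm$ and $\tau_1\tau_2\tau_1=\tau_2\tau_1\tau_2$. Moreover,
\begin{align}
\tau_1\tau_2^2\tau_1&=e^{\mu(t_{12}+t_{13})},\quad\text{resp. }D^\lambda,\label{J1}\\
(\varphi_0^{-1}r_2\varphi_0)\,r_1^2\,(\varphi_0^{-1}r_2\varphi_0)&=e^{\mu(t_{13}+t_{23})},\quad\text{resp. }(\sigma_2\sigma_1^2\sigma_2)^\lambda.\label{J2}
\end{align}
\end{lemma}

{\em Proof.} For an associator, the first identity reads
$$
\Phi^{3,2,1}e^{\pm\mu t_{23}/2}\Phi^{1,3,2}e^{\pm\mu t_{13}/2}\Phi^{2,1,3}=e^{\pm\mu(t_{13}+t_{23})/2}.
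$$
Since $t_{12}+t_{13}+t_{23}$ is central in $\t_3$, this follows from (\ref{hex}), by exchanging $1$ and $3$ for the sign $+$, and by taking inverses for the sign $-$.

For $(\lambda,f)$, set $p_{12}:=\sigma_1^2$, $p_{23}:=\sigma_2^2$ and $p_{13}:=\sigma_2\sigma_1^2\sigma_2^{-1}$. As $p_{12}p_{13}p_{23}$ is central, (\ref{hexf}) gives
$$
f(p_{23},p_{12})p_{23}^mf(p_{13},p_{23})p_{13}^mf(p_{12},p_{13})=(p_{13}p_{23})^m.
$$
Multiplying by $\sigma_2\sigma_1$ on the right, we get $\varphi_0^{-1}\tau_2\tau_1=\beta_+$. Conjugation by $\sigma_1\sigma_2\sigma_1$ exchanges $\sigma_1$ and $\sigma_2$, and turns this identity into $\tau_1\tau_2\varphi_0=\beta_-^{-1}$.

In both cases $\beta_+r_2\beta_+^{-1}=r_1$. So $\tau_2\tau_1$ conjugates $\tau_2$ to $\tau_1$, which is the braid relation. The left sides of (\ref{J1}) and (\ref{J2}) are $\beta_-^{-1}\beta_+$ and $\beta_+\beta_-^{-1}$, and these equal the right sides. \hfill\qed\medskip

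\subsection{Interpretation of the elliptic equations}

\begin{proposition}\label{prop:dict}
Consider quadruples $e$, $\gamma$, $\eta$ whose first two components lie in $\ul M(\kk)$, $\ul\GT(\Lambda)$, $\GRT(\kk)$ respectively.

1) $e\in\ul{Ell}(\kk)$ iff there is a morphism $\rho_e:B_{1,3}\to G$ with $\sigma_i\mapsto\tau_i$, $X\mapsto A_+^{1,23}$, $Y\mapsto A_-^{1,23}$.

2) $\gamma\in\ul\GT_{ell}(\Lambda)$ iff there is a morphism $\theta_\gamma:B_{1,3}\to B_{1,3}(\Lambda)$ with $\sigma_i\mapsto\tau_i$, $X\mapsto g_+$, $Y\mapsto g_-$.

3) $\eta\in\GRT_{ell}(\kk)$ iff there is an endomorphism $\theta_\eta$ of $G$ with $x_1\mapsto u_+^{1,23}$, $y_1\mapsto u_-^{1,23}$ and
\begin{equation}\label{theta}
t_{12}\mapsto\kappa gt_{12}g^{-1},\quad t_{23}\mapsto\kappa t_{23},\quad(12)\mapsto g(12)g^{-1},\quad(23)\mapsto(23).
\end{equation}
\end{proposition}

{\em Proof.} 1), 2). The proposed images $a,b$ of $X,Y$ commute with $\tau_2$, so we only have to compare the equations with the last three relations of Lemma \ref{lem:rot}, (ii). By Lemma \ref{lem:hex}, the elements $\tau_2\tau_1a$ and $\tau_2^{-1}\tau_1^{-1}b$ are conjugate to $\beta_+a\varphi_0$ and $\beta_-b\varphi_0$. This proves 2), as $u=\tau_1$ in (\ref{T}). In case 1), these last elements are $c\alpha_\pm$, and $(c\alpha_\pm)^3$ is the left side of (\ref{E1}). Finally, (\ref{E2}) is the conjugate by $\Phi^{-1}$ of the relation $\tau_1^2=(b,(\tau_1a\tau_1)^{-1})$.

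3) By Lemma \ref{lem:hex} for the associator $(0,g)$, the formulas (\ref{theta}) define a morphism $S_3\to G$, $w\mapsto\tilde w$, with $\tilde c=gc$. Since $(23)$ fixes $u_\pm^{1,23}$, we may set $v^\pm_{w(1)}:=\on{Ad}(\tilde w)(u_\pm^{1,23})$. Then $v_2^\pm=\on{Ad}(g(g^{2,1,3})^{-1})(u_\pm^{2,13})$ and $v_3^\pm=\on{Ad}(g)(u_\pm^{3,12})$. After conjugation by $g$, equations (\ref{R}) read
$$
v_1^\pm+v_2^\pm+v_3^\pm=0,\qquad[v_1^\pm,v_3^\pm]=0,\qquad[v_1^+,v_2^-]=\kappa gt_{12}g^{-1}.
$$
They hold if $\theta_\eta$ exists, as it must take $x_i,y_i$ to $v_i^+,v_i^-$. Conversely, $\kappa gt_{12}g^{-1}$ commutes with $g(12)g^{-1}$ and with $v_3^\pm$, and $\on{Ad}(\tilde c)^{-1}$ takes it to $\kappa t_{23}$. By $S_3$-symmetry, the $v_i^\pm$ then satisfy all the relations of $\t_{1,3}$, and $\theta_\eta$ exists. \hfill\qed\medskip

The morphisms $\rho_e$ and $\theta_\gamma$ are compatible with the projections to $S_3$. They therefore extend to $B_{1,3}(\kk)$ and $B_{1,3}(\Lambda)$.

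\begin{corollary}\label{cor:ops}
The operations $\gamma\gamma'$, $\gamma*e$, $e*\eta$, $\eta\eta'$ preserve the elliptic equations. For $e\in\ul{Ell}(\kk)$ and $\gamma\in\ul\GT_{ell}(\Lambda)$, one has
\begin{equation}\label{comm}
(A_-,A_+)=e^{\mu t_{12}},\qquad(g_-,g_+)=(Y,X)^\lambda.
\end{equation}
\end{corollary}

{\em Proof.} On generators, the composites $\theta_{\gamma'}\theta_\gamma$, $\rho_e\theta_\gamma$, $\theta_\eta\rho_e$, $\theta_{\eta'}\theta_\eta$ are given by the formulas which Proposition \ref{prop:dict} attaches to these four quadruples. To obtain (\ref{comm}), apply $\rho_e$ and $\theta_\gamma$ to $(Y,X)=D$. Then use (\ref{J1}) and the injectivity of $\hat\t_{1,2}\to\hat\t_{1,3}$ and of $F_2(\Lambda)\to B_{1,3}(\Lambda)$. \hfill\qed\medskip

\section{The morphisms $\ul M\to\ul{Ell}$ and $\ul\GT\to\ul\GT_{ell}$}\label{sec:3}

In this section, we prove parts 1) and 2) of Theorem \ref{main}. We first exhibit in $G$ the counterparts of the strand $0$ and of the rotation. No associator is involved in this step.

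\subsection{The rotation in the graded setting}

In $\hat\t_{1,3}$, set
$$
z_1:=t_{01},\qquad z_2:=t_{02}+t_{12},\qquad z_3:=t_{03}+t_{13}+t_{23}.
$$

\begin{lemma}\label{lem:lie}
1) One has $z_1+z_2+z_3=0$. The element $\pi:=ce^{x_1}$ of $G$ satisfies $\pi^3=1$, and it acts by conjugation as
$$
t_{23}\mapsto t_{12},\qquad(23)\mapsto(12),\qquad z_3\mapsto z_2\mapsto z_1\mapsto z_3.
$$
2) The $t_{\alpha\beta}$, $0\leq\alpha<\beta\leq3$, satisfy the relations of $\t_{\{0,1,2,3\}}$. In particular, the $z_i$ commute.
\end{lemma}

{\em Proof.} The operators $\xi_i$ commute and have sum zero. If $\{i,j,k\}=\{1,2,3\}$, then $\xi_kt_{ij}=0$, so $\xi_j$ acts on $t_{ij}$ as $-\xi_i$. Let
$$
\nu(s):=\frac1{e^s-1}-\frac1s\in\QQ[[s]],\qquad\nu_i:=\nu(\xi_i),\qquad q_{ij}:=\nu_it_{ij}.
$$
As $\nu(s)+\nu(-s)=-1$ and $[x_i,y_i]=-t_{ij}-t_{ik}$, we have
$$
q_{ij}=-(1+\nu_j)t_{ij}=-t_{ij}-q_{ji},\qquad t_{0i}=-y_i+q_{ij}+q_{ik}.
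$$

1) Summing the last identity over $i$ gives $z_1+z_2+z_3=0$. We have $\pi^3=e^{x_3}e^{x_2}e^{x_1}=1$, and $x_1$ commutes with $t_{23}$ and $(23)$. The definition of $t_{01}$ gives $e^{\xi_1}t_{01}=t_{01}+t_{12}+t_{13}$, so $z_1\mapsto z_3$. Next,
$$
e^{-\xi_1}y_2=y_2-\frac{e^{\xi_2}-1}{\xi_2}\,t_{12},\qquad\text{whence}\quad e^{-\xi_1}t_{02}=t_{02}+t_{12}.
$$
So $z_2\mapsto z_1$. Then $z_3\mapsto z_2$, because the $z_i$ have sum zero.

2) The element $t_{ij}$ commutes with $x_k$ and $y_k$, hence with $t_{0k}$. By 1), it also commutes with $t_{0i}+t_{0j}=-t_{0k}-t_{ij}-(t_{ik}+t_{jk})$. By symmetry, it remains to prove that $[z_1,z_2]=0$.

Since $z_1=-y_1+q_{12}+q_{13}$ and $z_2=-y_2-q_{12}+q_{23}$, and since $[y_2,t_{13}]=0$,
$$
[z_1,z_2]=[q_{12},q_{13}]+[q_{12},q_{23}]+[q_{13},q_{23}]-[y_3,q_{12}]-[y_1,q_{23}]-[y_2,q_{31}].
$$
Let $\omega:=[t_{12},t_{13}]=[t_{23},t_{12}]=[t_{13},t_{23}]$. For any series $\phi,\chi$, one has $[\phi(\xi_j)t_{ij},\chi(\xi_k)t_{ik}]=\phi(\xi_j)\chi(\xi_k)[t_{ij},t_{ik}]$. So the first three brackets are
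$$
(1+\nu_2)(1+\nu_3)\,\omega,\qquad\nu_1(1+\nu_3)\,\omega,\qquad\nu_1\nu_2\,\omega.
$$
As $[y_3,x_1]=-t_{13}$, the Leibniz rule gives $[y_3,\xi_1^nt_{12}]=\sum_{p+q=n-1}\xi_1^p(-\xi_2)^q\omega$. Therefore
$$
-[y_3,q_{12}]=-\frac{\nu(\xi_1)-\nu(-\xi_2)}{\xi_1+\xi_2}\,\omega=\frac{1+\nu_1+\nu_2}{\xi_3}\,\omega,
$$
and the two last terms are obtained by cyclic permutation. Thus $[z_1,z_2]=N\omega$, where
$$
N:=1+\sum_i\nu_i+\sum_{i<j}\nu_i\nu_j+\sum_{\text{cyclic}}\frac{1+\nu_1+\nu_2}{\xi_3}
$$
is regarded as an element of the domain $\QQ[[\xi_1,\xi_2,\xi_3]]/(\xi_1+\xi_2+\xi_3)$. In its fraction field, set $E_i:=\nu_i+1/\xi_i=1/(e^{\xi_i}-1)$. Since $\sum_{i<j}1/(\xi_i\xi_j)=0$ and $1+E_i=e^{\xi_i}E_i$, we get
$$
N=\prod_i(1+E_i)-\prod_iE_i=(e^{\xi_1+\xi_2+\xi_3}-1)\prod_iE_i=0.
$$
This proves 2). \hfill\qed\medskip

\subsection{Construction of the two maps}

We apply Proposition \ref{prop:glue} in $G$ and in $B_{1,3}(\Lambda)$. The elements $r_1,r_2,\varphi_0$ are those of Lemma \ref{lem:hex}, and the others are as follows.
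$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
 & (\mu,\Phi) & (\lambda,f)\\ \hline
\pi & ce^{x_1} & \sigma_2^{-1}\sigma_1^{-1}Y\\
a & e^{\mu z_1} & X_1^\lambda\\
\varphi_1 & \Phi(z_2,t_{23}) & f(X_2,\sigma_2^2)\\
\varphi_2 & \Phi(-z_3,t_{13}+t_{23}) & f(X_3^{-1},\sigma_2\sigma_1^2\sigma_2)\\
\varphi_3 & \Phi(z_1,t_{12}+t_{13}) & f(X_1,D)\\
\varphi_4 & \Phi(z_1,t_{12}) & f(X_1,\sigma_1^2)
\end{array}
$$

Genus zero identities are transported to these groups by a morphism $j$. In the first case, $j$ is the $S_3$-equivariant morphism $\hat\t_{\{0,1,2,3\}}\to\hat\t_{1,3}$ of Lemma \ref{lem:lie}. In the second case, $j$ is defined on the subgroup of $B_4$ fixing the endpoint $0$, by $\sigma_0^2\mapsto X$ and $\sigma_i\mapsto\sigma_i$. This subgroup is the annular braid group. It is presented by the generators $\sigma_0^2,\sigma_1,\sigma_2$ and the relations
$$
\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2,\qquad(\sigma_0^2,\sigma_2)=(\sigma_0^2,\sigma_1\sigma_0^2\sigma_1)=1
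$$
(see \cite{KP}). So $j$ is well defined by (\ref{birman}). It takes $P_4$ to $P_{1,3}$ and extends to the completions.

We now check the four conditions.

(A) This is the image under $j$ of the pentagon (\ref{pent}) or (\ref{pentf}). Only the factor $\varphi_2$ needs a comment. The first argument of the corresponding factor of the pentagon is sent to $t_{01}+t_{02}=-z_3-t_{12}$, resp.\ to $X_1X_2\sigma_1^{-2}=X_3^{-1}\sigma_1^{-2}$. The term $t_{12}$, resp.\ $\sigma_1^{-2}$, commutes with both arguments and may be dropped.

(B) In the first three commutators, the first entry commutes with both arguments of the second. The fourth holds because $z_1$, resp.\ $X_1$, commutes with $r_2$.

(C) This follows from Lemma \ref{lem:lie}, resp.\ from (\ref{rotB}). These also give $a_i=e^{\mu z_i}$, resp.\ $a_i=X_i^\lambda$.

(D) The braid relation is in Lemma \ref{lem:hex}. The other identity is (\ref{J2}), written for the strands $0,1,2$ and transported by $j$.

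We thus obtain morphisms on $B_{1,3}$ with $\sigma_i\mapsto\tau_i$. By Lemma \ref{lem:hex}, $\tau_1\tau_2\varphi_0=\beta_-^{-1}$, so they are given by
$$
X\mapsto\varphi_3a\varphi_3^{-1},\qquad Y\mapsto\beta_-^{-1}\varphi_2\pi\varphi_3^{-1}.
$$

For an associator, $\varphi_3=(\Phi^{0,1,2})^{1,23}$, so the image of $X$ is $A_+^{1,23}$. By (\ref{two}),
$$
c^{-1}\varphi_2c=\Phi(-t_{01}-t_{12}-t_{13},\,t_{12}+t_{13})=(\Phi^{0,2,1})^{1,23}.
$$
So the image of $Y$ is $e^{\mu(t_{12}+t_{13})/2}(c^{-1}\varphi_2c)e^{x_1}\varphi_3^{-1}=A_-^{1,23}$.

For $(\lambda,f)$, we have $D=Z$ by (\ref{YX}), so the image of $X$ is $g_+$. Conjugation by $\sigma_1\sigma_2$ takes $X_3^{-1}$ to $X'$, and $\sigma_2\sigma_1^2\sigma_2$ to $D$. So the image of $Y$ is
$$
D^m\sigma_1\sigma_2\,\varphi_2\,(\sigma_1\sigma_2)^{-1}Y\varphi_3^{-1}=Z^mf(X',Z)Yf(X,Z)^{-1}=g_-.
$$
By Proposition \ref{prop:dict}, $\sigma(\mu,\Phi)\in\ul{Ell}(\kk)$ and $\sigma(\lambda,f)\in\ul\GT_{ell}(\Lambda)$. This proves part 1) of Theorem \ref{main} and the first statement of part 2). \hfill\qed

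\subsection{Compatibility with the product and the action}

Let $g_\pm$ be attached to $(\lambda,f)$. Consider elements $U=PaP^{-1}$ and $V=hQyP^{-1}$ of a complete group, such that $h$ commutes with $z:=(V,U)$. Set $a':=ya^{-1}y^{-1}$. Then $VU^{-1}V^{-1}=\on{Ad}(hQ)(a')$, and substitution gives
$$
g_+(U,V)=\tilde Pa^\lambda\tilde P^{-1},\qquad g_-(U,V)=z^mh\,\tilde Qy\tilde P^{-1},
$$
where $\tilde P:=f(PaP^{-1},z)P$ and $\tilde Q:=f(Qa'Q^{-1},z)Q$. By (\ref{two}) and (\ref{comm}), this applies to the last two components of $\sigma(\mu,\Phi)$ and of $\sigma(\lambda',f')$, with
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccccc}
 & P & Q & a & a' & y & h & z\\ \hline
\sigma(\mu,\Phi) & \Phi^{0,1,2} & \Phi^{0,2,1} & e^{\mu t_{01}} & e^{\mu t_{02}} & e^{x_1} & e^{\mu t_{12}/2} & e^{\mu t_{12}}\\
\sigma(\lambda',f') & f'(X,Z) & f'(X',Z) & X^{\lambda'} & (X')^{\lambda'} & Y & Z^{m'} & Z^{\lambda'}
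\end{array}
$$
In each row, $\tilde P$, $\tilde Q$, $a^\lambda$ and $z^mh$ are the entries $P$, $Q$, $a$ and $h$ attached to $(\lambda,f)*(\mu,\Phi)$, resp.\ to $(\lambda,f)(\lambda',f')$. This completes the proof of part 2). \hfill\qed

\section{Torsor structure and isomorphisms of Lie algebras}\label{sec:4}

In this section, we show that $\rho_e$ is invertible for $e\in Ell(\kk)$, and deduce parts 3), 4) and 5) of Theorem \ref{main}.

\subsection{Invertibility of $\rho_e$}

\begin{lemma}\label{lem:formal}
Let $e\in Ell(\kk)$. Then $\log A_+,\log A_-$ freely generate $\hat\t_{1,2}$, and $\rho_e:B_{1,3}(\kk)\to G$ is an isomorphism.
\end{lemma}

{\em Proof.} By (\ref{comm}), the matrix $L$ expressing the linear parts of $\log A_\pm$ in terms of $x_1,y_1$ has determinant $\mu$. It is therefore invertible, which proves the first statement.

Let $\mathfrak p$ be the graded Lie algebra attached to the lower central series of $P_{1,3}$, tensored with $\kk$. It is acted on by $S_3$. The group $P_{1,3}$ is normally generated in $B_{1,3}$ by $X,Y,\sigma_1^2$, and $\sigma_1^2=(Y_1,X_2^{-1})$ is a commutator in $P_{1,3}$. So the degree one classes $\bar X_i,\bar Y_i$ are permuted by $S_3$ according to their indices, and they generate $\mathfrak p$.

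By (\ref{birman}), the $\bar X_i$ commute and have sum zero, and likewise for the $\bar Y_i$. The bracket $[\bar X_2,\bar Y_1]$ is the degree two class of $\sigma_1^2$, so it is fixed by $(12)$ and commutes with $\bar X_3,\bar Y_3$. Hence $x_i\mapsto\bar X_i$, $y_i\mapsto\bar Y_i$ defines a surjection $\t_{1,3}\to\mathfrak p$.

Its composite with $\on{gr}\rho_e:\mathfrak p\to\t_{1,3}$ applies the matrix $L$ to each pair $(x_i,y_i)$. This composite is an automorphism, since $L^{-1}$ also preserves the relations of $\t_{1,3}$. So both maps are bijective. By completeness, $\rho_e$ is an isomorphism on $P_{1,3}(\kk)$, and it induces the identity of $S_3$. \hfill\qed

\subsection{The torsor structure}

Let $e,e'\in Ell(\kk)$. By Drinfeld's results and the first statement of Lemma \ref{lem:formal}, there is exactly one quadruple $\gamma$ with $(\lambda,f)\in\GT(\kk)$ such that $\gamma*e=e'$. Likewise, there is exactly one quadruple $\eta$ with $(\kappa,g)\in\GRT(\kk)$ such that $e*\eta=e'$. We must show that they satisfy the elliptic equations.

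The morphism $\rho_e^{-1}\rho_{e'}$ takes $X,Y$ to $g_+,g_-$, and the $\sigma_i$ to the elements $\tau_i$ attached to $(\lambda,f)$. So $\gamma\in\ul\GT_{ell}(\kk)$ by Proposition \ref{prop:dict}.

The morphism $\theta:=\rho_{e'}\rho_e^{-1}$ takes $A_\pm^{1,23}$ to $(A'_\pm)^{1,23}$, hence $x_1,y_1$ to $u_+^{1,23},u_-^{1,23}$. It also takes the $\tau_i$ of $e$ to the $\tau_i$ of $e'$. Considering their squares, we find
$$
\theta(t_{23})=\kappa t_{23},\qquad\theta(\Phi t_{12}\Phi^{-1})=\kappa\Phi't_{12}\Phi'^{-1}.
$$
The substitution $A\mapsto\kappa gAg^{-1}$, $B\mapsto\kappa B$ takes $\Phi$ to $\Phi'g^{-1}$, so it has the same effect on the generators $B$ and $\Phi A\Phi^{-1}$ of $\hat\f_2$. Hence $\theta(t_{12})=\kappa gt_{12}g^{-1}$ and $\theta(\Phi)=\Phi'g^{-1}$. The values of $\theta$ on the $\tau_i$ now give $\theta((12))=g(12)g^{-1}$ and $\theta((23))=(23)$. So $\eta\in\GRT_{ell}(\kk)$ by Proposition \ref{prop:dict}.

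The set $Ell(\kk)$ is nonempty by part 1). A semigroup with unit which acts freely and transitively on a nonempty set is a group. This applies to $\GRT_{ell}(\kk)$. It also applies to the subsemigroup of $\ul\GT_{ell}(\kk)$ defined by $\lambda\in\kk^\times$, which is therefore equal to $\GT_{ell}(\kk)$. Part 3) is proved. \hfill\qed

\subsection{The morphism $\GRT\to\GRT_{ell}$}

Let $\vartheta$ be attached to $(\kappa,g)$. The first identity of (\ref{two}) gives $\vartheta(t_{02})=\kappa\on{Ad}(g^{0,2,1})(t_{02})$. The second identity of (\ref{two}), together with (\ref{grt}) in which $3$ is renamed $0$, gives $\vartheta(t_{12})=\kappa t_{12}$. If $(\mu',\Phi'):=(\mu,\Phi)*(\kappa,g)$, it follows that
$$
\vartheta(\Phi^{0,1,2})=(\Phi')^{0,1,2}(g^{0,1,2})^{-1},\qquad\vartheta(\Phi^{0,2,1})=(\Phi')^{0,2,1}(g^{0,2,1})^{-1}.
$$
So $\vartheta$ takes the components $A_\pm$ of $\sigma(\mu,\Phi)$ to those of $\sigma(\mu',\Phi')$. This is the identity $\sigma(\mu,\Phi)*\sigma(\kappa,g)=\sigma(\mu',\Phi')$.

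Now choose $(\mu,\Phi)$ in $M(\kk)$. We saw above that the unique quadruple taking one element of $Ell(\kk)$ to another lies in $\GRT_{ell}(\kk)$. So $\sigma(\kappa,g)\in\GRT_{ell}(\kk)$. By freeness of the action, $\sigma$ is a group morphism. Part 4) is proved. \hfill\qed

\subsection{Isomorphisms of Lie algebras}

Let $(\mu,\Phi)\in M(\QQ)$ and $e:=\sigma(\mu,\Phi)$. By part 3), the rule $\gamma*e=e*i_e(\gamma)$ defines an isomorphism $i_e:\GT_{ell}(\kk)\to\GRT_{ell}(\kk)$, functorial in $\kk$. It lies over the isomorphism $\GT(\kk)\to\GRT(\kk)$ defined in the same way by $(\mu,\Phi)$. By parts 2) and 4), it commutes with the sections. So it respects the semidirect product decompositions.

Taking Lie algebras, we get $\gt_{ell}\simeq\wh\grt_{ell}$. Recall that $\mu$ is invertible and that $\log A_\pm$ are free generators of $\hat\t_{1,2}$. On either side, an element therefore lies in the $n$th term of the filtration ($n\geq1$) iff the variation of $e$ which it induces is zero on $\mu$, has valuation $\geq n/2$ on $\Phi$, and has valuation $\geq n+1$ on $A_\pm$. So the isomorphism identifies the two filtrations. This ends the proof of Theorem \ref{main}. \hfill\qed

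\begin{thebibliography}{CEE}

\bibitem[Be]{Be} R.~Bezrukavnikov, Koszul DG-algebras arising from configuration spaces. Geom. Funct. Anal. 4 (1994), 119--135.

\bibitem[Bi]{Bi} J.~Birman, On braid groups. Comm. Pure Appl. Math. 22 (1969), 41--72.

\bibitem[CEE]{CEE} D.~Calaque, B.~Enriquez, P.~Etingof, Universal KZB equations: the elliptic case. In: Algebra, arithmetic, and geometry: in honor of Yu.~I.~Manin, Vol.~I, 165--266, Progr. Math. 269, Birkh\"auser, 2009; arXiv:math/0702670.

\bibitem[CG]{CG} D.~Calaque, M.~Gonzalez, Ellipsitomic associators. arXiv:2004.07271.

\bibitem[Ch]{Ch} I.~Cherednik, Double affine Hecke algebras. London Math. Soc. Lecture Note Ser. 319, Cambridge Univ. Press, 2005.

\bibitem[Dr]{Dr} V.~Drinfeld, On quasitriangular quasi-Hopf algebras and a group closely connected with $\on{Gal}(\bar\QQ/\QQ)$. Leningrad Math. J. 2 (1991), 829--860.

\bibitem[En]{En} B.~Enriquez, Elliptic associators. Selecta Math. (N.S.) 20 (2014), 491--584; arXiv:1003.1012.

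\bibitem[ET]{ET} B.~Enriquez, T.~Taniguchi, Gluing constructions of higher genus associators. arXiv:2612.40939.

\bibitem[Ka]{Ka} R.~Katz, Elliptic associators and the LMO functor. arXiv:1412.7848.

\bibitem[KP]{KP} R.~Kent IV, D.~Peifer, A geometric and algebraic description of annular braid groups. Internat. J. Algebra Comput. 12 (2002), 85--97.

\bibitem[Na]{Na} H.~Nakamura, Limits of Galois representations in fundamental groups along maximal degeneration of marked curves, I. Amer. J. Math. 121 (1999), 315--358.

\end{thebibliography}

\end{document}
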